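# Exact Toppling Exponent of the Sandpile Model on the Sierpinski Gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exponent of the number of topplings in an avalanche of the randomly driven sandpile on the Sierpinski gasket. It is $\mu=2-\log_3[(20+\sqrt{205})/15]=1.2467\ldots$, below the numerical estimate $1.36\pm0.04$. We also find how every moment of the number of topplings grows with the system size. The moment exponent has three linear pieces. The main step is to show that the mass of a sub-gasket of volume $V$, driven from its corners, changes by $V^{1/2+o(1)}$. This controls the avalanches that contain many waves. All results are proved, and no simulation is used.

## I. Introduction

The sandpile of Bak, Tang and Wiesenfeld [1] is the standard model of self-organized criticality. Its stationary state is described by spanning trees [2,3], and an avalanche splits into waves described by two-component forests [4,5]. In low dimensions this does not give the avalanche exponents, because the mean number of waves diverges with the system size. On the square lattice even the finiteness of avalanches was proved only recently [6].

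Kutnjak-Urbanc, Zapperi, Milošević and Stanley [7] simulated the model on the Sierpinski gasket. They estimated the size exponent $\tau=1.51\pm0.04$ and the toppling exponent $\mu=1.36\pm0.04$, and observed logarithmic oscillations. Daerden and Vanderzande [8] found the exponent of single waves and conjectured $\tau=\log_3(27/5)$. Last and consecutive waves were studied in [9]. Heizmann, Kaiser and Sava-Huss [10] computed the average height and asked for the avalanche distribution. They also showed that on the Vicsek fractal avalanches are infinite with positive probability. On diamond lattices the size exponent is known for a source at bounded distance from the sink [11].

Here we obtain $\mu$ exactly for the model and the driving of [7], together with all moment exponents. The moments show the kind of multiscaling found numerically on the square lattice [12].

Our lower bound is the last-wave argument of [5,13], combined with the known growth rate of loop-erased walks on the gasket [14,15]. The work lies in the upper bound. Counting waves close to the end of an avalanche is related to the counting of consecutive waves in [6]. The square-root fluctuation that we need is suggested by the analogy with pinned charge-density waves [16]. We bound it from below by local modifications, in the spirit of [17].

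## II. The model

### A. Definitions and result

The gasket $G_0$ is a triangle, and $G_{n+1}$ consists of three copies of $G_n$ joined at corners. Each apex of $G_n$ is joined to a sink by two edges. Stable heights are $0,\dots,3$. In the stationary state we add a grain at a uniformly chosen site $x$. Let $m$ be the number of topplings, $S$ the number of sites that topple, and $N$ the number of topplings at $x$. Put

$$\lambda=\frac{20+\sqrt{205}}{15},\qquad q_0=1-\log_3\lambda=0.24667\ldots$$

**Theorem.** (i) For every $\epsilon>0$ there is a constant $C$, independent of $n$, such that

$$C^{-1}t^{-q_0}\le P(S\ge t)\le P(m\ge t)\le C\,t^{-q_0+\epsilon}.$$

The first inequality holds for $1\le t\le 3^n/C$, and the last for all $t\ge1$.

(ii) For every $q>0$,

$$\lim_{n\to\infty}\frac1n\log_3 E\,m^q=\max\Big\{0,\;q-q_0,\;q\log_3(5\sqrt3)-\tfrac12\Big\}.$$

With exponents defined by cumulative distributions, (i) says that $\mu=1+q_0$, and that $\tau$ has the same value. Below, $C$ denotes a large constant that may change from line to line.

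### B. Known facts

We use three facts, valid on any finite connected graph with sinks.

1. The stationary state is uniform on the recurrent configurations. There is one in each toppling class, and they are as numerous as the spanning forests rooted at the sinks. Additions permute them. A stable configuration is recurrent exactly when toppling all sinks once makes every site topple once. Raising a height, while keeping it stable, preserves recurrence [2,3].

2. Among the integer toppling functions that vanish on the sinks and make a configuration stable, the one that makes it recurrent is the smallest. This is the least action principle [18]. Negative values and heights may be allowed: if another such function were smaller somewhere, the set where the difference is most negative would be a forbidden subconfiguration.

3. An avalanche consists of $N$ waves. In each wave $x$ topples once and every other site at most once. The last wave is the one that misses a neighbor of $x$. As the initial configuration varies, each recurrent configuration for the sinks together with $x$ occurs exactly once just before a wave [4,5].

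### C. Cells

A *$k$-cell* is a copy of $G_k$, with corners $a,b,c$ and three children. Corner values modulo constants form a plane with norm $|V|^2=\sum(V_a-V_b)^2$. We write $\Lambda$ for its integer lattice.

Harmonic extension assigns $(2V_a+2V_b+V_c)/5$ to the midpoint of $ab$. Each child has norm at most $\frac35|V|$, and the squared norms of the children sum to $\frac35|V|^2$. Resistances in a $k$-cell are at most $C(5/3)^k$ [19].

A *state* $\xi$ of a cell is a recurrent configuration of its interior, with the corners as sinks. Its mass is $M(\xi)$. Add grains $\nu$, topple the corners $\theta\in\mathbb Z^3$ times, and pass to the recurrent state $(\xi\oplus\nu)^\theta$. We call $\theta$ a *drive*. Let $h_a$ be harmonic, with value 1 at $a$ and 0 at $b,c$. Summation by parts gives the net gain of corner $a$:

$$F_a^\nu(\theta)=(3/5)^k(\theta_b+\theta_c-2\theta_a)+\langle h_a,\;\xi+\nu-(\xi\oplus\nu)^\theta\rangle.\tag{1}$$

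Drives permute the states. Constants and $5^k\Lambda$ act trivially, so an *orbit* $\{\xi^\theta\}$ has at most $25^k$ states. Let $n_{ab}(\xi)$ be the number of grains delivered to $b$ when $a$ topples once. By (1) its mean is $(3/5)^k$.

### D. Forests

A rooted spanning forest gives each cell an oriented *type*:

- $\mathsf T_a$: all corners are joined, with root $a$.
- $\mathsf S_{ab}$: the corner $b$ is joined to the root $a$, and $c$ is a separate root.
- $\mathsf R$: all three corners are roots.

The numbers of such forests on a $k$-cell are in the ratio $3:(5/3)^k:(5/3)^{2k}$ [15]. Hence the types of the children have a law independent of $k$.

In a $\mathsf T$ cell, two children are $\mathsf T$ and the third is $\mathsf S$ with a midpoint as its separate corner. The six cases are equally likely.

For an $\mathsf S$ cell, write $\mathsf S[v]$ when $v$ is the separate corner, and $a'$ for the midpoint opposite $a$. The children at $a,b,c$ of an $\mathsf S[a]$ cell are $(\mathsf R,\mathsf T,\mathsf T)$ with probability $3/10$. Each of

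$$(\mathsf S[a],\mathsf T,\mathsf S[b']),\quad(\mathsf S[a],\mathsf T,\mathsf S[a']),\quad(\mathsf S[b'],\mathsf S[c'],\mathsf T),\quad(\mathsf T,\mathsf S[c'],\mathsf S[b']),\tag{2}$$

and each mirror image of the first three, has probability $1/10$. Whatever the type of the parent, a given child is $\mathsf T$ with probability at least $1/10$.

The path between two joined corners crosses either two children or all three. The second case, a *detour*, has probability $1/3$ for $\mathsf T$ and $1/5$ for $\mathsf S$. The mean numbers of $\mathsf T$ and $\mathsf S$ children crossed are $(5/3,2/3)$ and $(6/5,1)$ respectively. This matrix has largest eigenvalue $\lambda$. So the mean number of cells of depth $r$ on the path is of order $\lambda^r$ [14,15].

## III. Analytical results

Call a state $\xi$ *$w$-tight* for a type if the following holds in every $\xi^\theta$ with $|\theta|\le w$. Toppling a corner $a$ delivers a grain to $b$ only when $b$ is not a root and lies in the same tree as $a$.

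The proof concerns two properties. The laws $P^X$ are defined in Lemma 1.

- **Tight($\gamma$).** For every type $X$, a state of a $k$-cell with law $P^X$ is $(5/3)^k3^{\gamma k}$-tight with probability tending to 1.
- **Fluct($\sigma$).** For every $\epsilon>0$ and all large $k$, some drive with $|\theta|\le(5/3)^k3^{(1/2+\epsilon)k}$ satisfies $E|M(\xi^\theta)-M(\xi)|\ge3^{\sigma k}$ for uniform $\xi$.

Section B derives avalanche bounds from Tight, and Section C derives Tight from Fluct. We then prove Fluct(5/13) directly. The avalanche bound that follows is just strong enough to give Fluct($\sigma$) for all $\sigma<1/2$.

### A. Preliminary estimates

**Lemma 1.** Let a graph be a union of cells and single edges that meet only at corners, called junctions. Let the sinks be junctions. A uniform recurrent configuration can be given types with these properties:

(a) The types are those of a uniform rooted forest.

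(b) Given the types, the cell states, each shifted by at most one corner toppling, are independent with laws $P^X$.

(c) The junctions in the tree of one chosen sink are those that topple when that sink alone topples.

Here $P^{\mathsf R}$ is uniform and $P^{\mathsf S_{ab}}$ is proportional to $n_{ab}$. The laws respect the symmetries of the cell and have densities at most $C(25/9)^k$. The same description holds for the subcells of a cell with law $P^X$.

*Proof.* This is the burning bijection [3], applied to junctions. Topple them one at a time in a fixed order of priority, relaxing the interiors after each. Start with the chosen sink, and topple another sink only when no junction is unstable. Draw an arc $a\to b$ in a cell if the grain that makes $b$ unstable comes from that cell when $a$ topples. The arcs form a rooted forest, which determines the order of topplings.

Fix the cell states and the forest. The number of possible heights at $b$ is the number of grains delivered at the step of its arc. So the weight factorizes over cells:

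- A cell with no arc has weight 1.
- A single arc $a\to b$ has weight $n_{ab}$, evaluated after toppling $c$ if $c$ precedes $a$.
- The arcs $a\to b,\ a\to c$ have weight $n_{ab}(\xi)n_{ac}(\xi)$.
- The arcs $a\to b\to c$ have weight $n_{ab}(\xi)n_{bc}(\xi^{e_a})$.

Define $P^{\mathsf T_a}$ by the sum of the three weights with root $a$. Applying this count to a single cell shows that the total weight of each type is its number of forests. This proves (a)–(c).

Finally, $P^X$ is the interior marginal of the recurrent measure with sinks at the roots. For $\mathsf S_{ab}$ one conditions on $b$ burning before $c$ topples. So the argument also applies to its subcells. ∎

Put $\kappa=1.083$.

**Lemma 2.** Topple one corner of an $(i+r)$-cell in a uniform state. Let $V$ be harmonic with $|V|=1$. Let $\Xi$ be the sum of the norms of $V$ over the $i$-cells that are *cut*, meaning that they have both toppled and untoppled corners. Then

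$$P\big(\Xi>y(3\kappa/5)^r\big)\le Ce^{-y/C}.$$

*Proof.* By Lemma 1 we may take $i=0$ and work with forests. We first sum along a path from $a$ to $b$. Put $d=V_a-V_b$ and $e=V_c-(V_a+V_b)/2$, and use the norm $(d^2+\frac23e^2)^{1/2}$.

On the direct route the two children have $(d,e)$ equal to $(d/2\mp e/5,\ \mp3d/20+3e/10)$. On the detour they have $(2(d\mp e)/5,\ \mp3d/10)$ and $(d/5,3e/5)$. Set $d^2=1-y$ and $\frac23e^2=y$. The mean sum of the children's norms in a $\mathsf T$ cell is at most

$$\tfrac43\sqrt{0.265-0.115y}+\tfrac23\sqrt{0.22+0.02y}+\tfrac13\sqrt{0.04+0.32y}<1.082.$$

Here we used $\sqrt Q\le(Q/g+g)/2$ with $g=0.48,\,0.48,\,0.36$. The direct route alone gives at most $1.03$, so the bound holds for $\mathsf S$ too.

Adding a cut edge to a forest gives a forest with one component fewer, in which that edge lies on a path between corners. The ratio of the numbers of forests is at most $C(3/5)^r$. Hence $E\,\Xi\le C(1.082\cdot3/5)^r$, whatever the type of the initial cut cell.

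Cut cells form a branching process. For large fixed $r_0$, the variable $\Xi/(3\kappa/5)^r$ equals $\sum_j g_jX_j$, where the $X_j$ are conditionally independent variables of the same kind at depth $r-r_0$. The weights satisfy $g_j\le1$ and $E\sum g_j\le1/2$, and their sum is bounded. A bound $Ee^{tX}\le e^{Ct}$ for small $t>0$ is therefore preserved under induction. ∎

Let $\bar M_l$ be the mean mass of a uniform state of an $l$-cell. Call a state of a $k$-cell *balanced* if every state in the orbit of every $l$-subcell has $|M-\bar M_l|\le k3^{l/2}$. Call $\xi$ *tame* if $\xi\oplus t\delta_z$ is balanced for all $z$ and all $0\le t\le3^k$. Both properties depend only on the orbit.

**Lemma 3.** Under any $P^X$, a state is tame with probability at least $1-Ce^{-k^2/C}$. Two balanced states satisfy $|\langle h_a,\xi-\xi'\rangle|\le Ck3^{k/2}$. In an $l$-subcell the corresponding bound is $Ck3^{l/2}$.

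*Proof.* By Merino's theorem [20], $\sum_\xi(1+v)^{M(\xi)}$ counts, up to a power of $1+v$, the connected spanning subgraphs of the cell with its corners identified. Each independent cycle has weight $v$. Sorting by the partition of the corners gives $\mathsf R+3v\mathsf S+v^2\mathsf T$. These weighted counts start from $(\mathsf T,\mathsf S,\mathsf R)=(3+v,1,1)$ and obey

$$\mathsf T'=6\mathsf T^2\mathsf S+v\mathsf T^3,\quad \mathsf S'=7\mathsf T\mathsf S^2+\mathsf T^2\mathsf R+v\mathsf T^2\mathsf S,\quad \mathsf R'=12\mathsf{TSR}+14\mathsf S^3+3v\mathsf T\mathsf S^2 .$$

The ratios $\mathsf T/\mathsf S$ and $\mathsf{TR}/\mathsf S^2$ obey a closed recursion, in which $v$ enters only through $v\mathsf T/\mathsf S$. At $v=0$ the first ratio contracts by $3/5$. The second sits at the fixed point 3, with derivative $3/25$.

So the generating polynomial has no zero in a complex disc $|v|<1/C$, uniformly in $k$. Its degree is at most $C3^k$. Therefore $\log Ee^{t(M-\bar M_k)}\le Ct^23^k$ for small $|t|$, and

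$$P(|M-\bar M_k|>y3^{k/2})\le2e^{-y^2/C}.$$

A union bound over $C^k$ events, with the density bound of Lemma 1, gives the first claim.

For the second, write $h_a$ as a telescoping sum of functions constant on cell interiors. By Cauchy–Schwarz, its oscillations on the $l$-cells sum to at most $C(9/5)^{(k-l)/2}$. The pairing is thus at most $Ck\sum_l(9/5)^{(k-l)/2}3^{l/2}\le Ck3^{k/2}$. ∎

For a recurrent configuration $\zeta$, let $B(\nu)$ be the number of grains lost when $\nu$ is added. Grains added at a sink count as lost. Put $B_z=B(\delta_z)$. Since additions permute the recurrent configurations, $EB_z=1$.

**Lemma 4.** Let $A$ be a $k$-cell. If $F^\nu\ge F^{\nu'}$ at all its corners and for all drives, then $B(\nu)\ge B(\nu')$. Moreover,

$$E\max_{z\in A}B_z\le Ck3^{k/2},\qquad E\big[\max_{z\in A}B_z;\ A\text{ not tame}\big]\le Ce^{-k^2/C}.\tag{3}$$

*Proof.* Take the toppling function of $\nu$. Inside $A$, replace it by the relaxation with $\nu'$ and the same corner values. The result stabilizes $\zeta+\nu'$, so least action gives the first claim.

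By (1) and Lemma 3, placing $J$ grains on each corner dominates every $\delta_z$. We can take $J=Ck3^{k/2}$ if $A$ is tame, and $J=C3^k$ always. Corner additions preserve the orbit of $A$, so the mean loss given the orbit is $3J$. ∎

### B. From tight cells to avalanches

We need a slightly more general setting. Let $A_n$ be a cell in a graph with sink $s$, attached only at its corners and with $s$ not in its interior. Suppose the resistance from $s$ to $A_n$ is at most $C(5/3)^n$.

Let $x$ be a random vertex of a uniformly chosen triangle $A_0\subset A_n$, with ancestors $A_l$. Let $K$ be the largest $k\le n$ such that a corner of $A_k$ topples or receives a grain.

**Proposition 5.** Assume Tight($\gamma$) with $\gamma>0$. Put $w_i=(5/3)^i3^{\gamma i}$, and let $\lambda/3<\rho<1$. Then

$$P(w_i\le N<w_{i+1},\ K=k)\le C\,3^{-\gamma i}\rho^{(k-i)_+}.\tag{4}$$

*Proof.* Let $Z$ be the number of spanning trees. Each avalanche in question has at least $w_i$ waves. It suffices to show that their total number of waves, averaged over $x$, is at most $CZ(5/3)^i\rho^{(k-i)_+}$.

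View waves as recurrent configurations with sinks $x$ and $s$. Apply Lemma 1 with $x$ as the chosen sink. The pieces are $A_0$, the two siblings of each $A_l$, and the remaining edges.

*Weights.* Call a corner of $A_l$ *outer* if it is $s$ or if its parent arc lies outside $A_l$. Otherwise call it *inner*. Let $d_l$ be the number of outer corners. Let $W_l(d)$ be $(5/3)^{l(d-1)}$ times the number of spanning trees of $G_l$.

The *ring* $[l,l')$ consists of the siblings at levels $l,\dots,l'-1$. Give an assignment of types to the ring the weight

$$(\text{number of forests with these types})\cdot W_l(d_l)/W_{l'}(d_{l'}).$$

These weights multiply over consecutive rings. We have three bounds.

(a) The total weight of a ring is at most $C(5/3)^{l'-l}$. To see this, fill $A_l$ by making one inner corner a new root and attaching the other inner corners to it. There are at least $W_l(d_l+1)/C$ fillings. Each gives a forest of $A_{l'}$ with $d_{l'}+1$ prescribed roots. There are at most $CW_{l'}(d_{l'}+1)$ of these, because adding a root multiplies the count by a resistance. If there is no inner corner, fill with type $\mathsf R$.

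(b) Say the ring is *crossed twice* if two conditions hold. An outer corner $p$ of $A_l$ descends within the ring from an outer corner of $A_{l'}$. A corner of $A_{l'}$ descends within the ring from an inner corner of $A_l$. In this case attach all inner corners of $A_l$ to $p$. We get a forest of $A_{l'}$ in which a path between two corners crosses $A_l$. So such assignments have total weight at most $C(\lambda/3)^{l'-l}$, on average over the position of $A_l$.

(c) For $l=\min(k+1,n)$, the exterior forests of $A_l$, weighted by $W_l(d_l)$, total at most $CZ$. If $k<n$, all corners of $A_l$ lie in the tree of $s$. Attach the inner ones to a corner that is joined to $s$ outside $A_l$. If $k=n$, argue as in (a) and use the resistance assumption.

*Blocks.* Fix a large $R$. Divide the levels between $i+C$ and $k$ into blocks $[l,l+R)$. Call a block *clean* if all its siblings are $2(w_{i+1}+2)$-tight for their types. This range covers every drive that occurs during the avalanche, and one further toppling of the sink. Given the types, blocks fail to be clean independently. The failure probability $\delta$ can be made arbitrarily small by increasing $C$.

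Let $l_1$ be the lowest level above $l$ at which $A_{l_1}$ shares no corner with $A_l$. Let $l_2$ be the highest level below $l+R$ at which $A_{l_2}$ shares no corner with $A_{l+R}$. We claim that if the block is clean and $l_1<l_2$, then $[l_1,l_2)$ is crossed twice.

Both cells at any junction of this ring belong to the block. By tightness, such a junction receives grains only from the cell containing its parent arc. So within each cell of the ring, a non-root corner topples in a wave only after its root.

Some wave reaches $A_k$'s corners, and so topples a corner of $A_{l_2}$. Trace the first such corner back through these roots. The trace ends at an inner corner of $A_{l_1}$, which gives the outward crossing.

The last wave misses a neighbor of $x$. Toppling $s$ after it topples that neighbor, and hence a corner of $A_{l_1}$. Tracing back the first such corner ends at an outer corner of $A_{l_2}$. This gives the inward crossing and proves the claim.

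Consecutive cells share a common corner only while the address of $x$ repeats a letter. An end piece of length $t$ thus has probability at most $C3^{-t}$, and weight at most $C(5/3)^t$. Since $5/9<\lambda/3$, the mean weight of a block is at most

$$CR^2(\lambda/3)^R+C\delta(5/3)^R\le\rho^R,$$

for large $R$ and then small $\delta$. Different blocks depend on independent letters. The levels below the blocks contribute at most $C(5/3)^i$ by (a). Multiplying these bounds with (c) completes the count. ∎

### C. From mass fluctuations to tight cells

**Proposition 6.** Let $5/13\le\sigma<1/2$ and $\varrho=(1-2\sigma)\log3/\log(5/3)$. Then Fluct($\sigma$) implies Tight($\gamma$) for every

$$\gamma<\frac{\sigma-\varrho\log_3\kappa}{1+\varrho}.\tag{5}$$

*Proof.* We construct a statistic that changes slowly under drives and tells whether a corner is a root.

*Step 1: a weak signal.* In an $i$-cell, let $M_w$ be the average of $M(\xi^\theta)$ over $\theta=(t,t',0)$ with $0\le t,t'<w$. Let $\Delta(w)$ be the largest $L^1$ change of $M_w$ under at most $w$ topplings of $a$, or of $b$. Then $\|M_{2w}-M_w\|_1\le\Delta(w)$. By telescoping, Fluct($\sigma$) gives a dyadic $w\le C(5/3)^i3^{(1/2+\epsilon)i}$ with $\Delta(w)\ge3^{\sigma i}/Ci$.

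Pair this change with its sign, and split it into single topplings. Moving the average onto the sign gives a function $g$ with $|g|\le1$. It changes by at most $C/w$ under one toppling, and

$$E\big[g(\xi)\,(M(\xi^{e_a})-M(\xi))\big]\ge\Delta(w)/w .$$

Toppling all three corners changes nothing, so

$$M(\xi^{e_a})-M(\xi)=n_{ba}(\xi^{e_a})+n_{ca}(\xi^{e_a+e_b})-n_{ab}(\xi)-n_{ac}(\xi).$$

Let $\psi(V)$ be the sum of $g(\xi)(V_a-\bar V)$ over the six symmetries of the cell, where $\bar V$ is the mean corner value. By symmetry $E^{\mathsf R}\psi=0$, and

$$E^{\mathsf T_a}\psi=t(\bar V-V_a),\qquad E^{\mathsf S_{ab}}\psi=\tfrac s2(V_b-V_a)+u(2V_c-V_a-V_b)$$

for some bounded numbers $t,s,u$. The preceding two displays give

$$\beta:=\max(|t|,|s|)\ge|s|\ge(5/3)^i3^{\sigma i}/(Ciw).\tag{6}$$

*Step 2: amplification.* Define $\psi(V)$ on a larger cell by extending $V$ harmonically and summing over the children. We use at most $i$ further levels. The unit shifts in Lemma 1 then change $\psi$ by at most $C(9/5)^{i/2}/w=o(\beta)$, and we may ignore them.

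Moving the root from $a$ to $b$ reverses only the cells on the path between them. The cases in Section II D therefore give

$$t'=0.7t+0.3s,\qquad s'=0.58t+0.42s,\qquad u'=\tfrac9{25}u+(\text{a linear form in }t,s).$$

Thus $t$ and $s$ converge geometrically to $(29t+15s)/44$.

If the first extension is done by linear interpolation instead, that step gives $t'=0.75t+0.25s$ and $s'=0.55t+0.45s$. The limit is then $(30t+14s)/44$. One of the two limits has modulus at least $\beta/C$, and we make that choice.

Let $v_r$ bound the variance for $|V|=1$ after $r$ levels, over all types. Conditioning on the types of the children gives

$$v_{r+1}\le\tfrac35v_r+C\big(\beta+(9/25)^r\big)^2 .$$

Hence $v_r\le C(\beta^2+(3/5)^r)$. Take $r=(\varrho+O(\epsilon))i$ large enough that $(3/5)^r\le\beta^2$, and divide $\psi$ by the limit above. From level $i+r$ on, $\psi$ has bounded variance. Its parameters $(t,s,u)$ are within $o(1)$ of a fixed point $(1,1,u_*)$.

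*Step 3: a test for roots.* Fix a corner $b$ and take $L$ successive nested cells at $b$. On each of their siblings, evaluate $\psi$ with $V=1$ at the corner shared with the nested cell and $V=0$ at the other two. Let $Y$ be the sum divided by $L$.

The types of the nested cells form a finite Markov chain. Up to reflection, it has one stationary law when $b$ is a root and one when it is not, because type $\mathsf T$ can be reached in every step. As $L\to\infty$, $Y$ concentrates near a constant in each case. The two constants differ by 1, since reversing the path from $b$ changes the mean contribution of each ring by $1+o(1)$.

Say that the test *passes strongly* if $Y$ is within $1/4$ of the root value, and *weakly* if it is within $1/2$. For any $\delta>0$ we can fix $L$ so that a root passes strongly, and a non-root fails even weakly, except with probability $\delta$.

Now take a $j$-cell with $j=(1+\epsilon)(i+r)+O(1)$, and the top $J\sim\epsilon(i+r)$ nested cells at $b$. At each of these levels, test both siblings at the corner they share with the nested cell. Call the state strongly or weakly *certified* if both tests pass in that sense at $J/20$ levels or more.

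If $b$ is a root, each nested cell is $\mathsf T_b$ with conditional probability at least $1/10$. Both tested corners are then roots of their siblings. So the state is strongly certified with probability tending to 1.

If $b$ is not a root, its path makes one tested corner a non-root at every level. Weak certification then has probability at most $2^J\delta^{J/20}$. For small $\delta$ this is below $100^{-j}$.

By Lemma 2 and a union bound, we may assume that $\Xi\le j^2(3\kappa/5)^{l-i}$ throughout the orbit of every $l$-subcell. One corner toppling alters only the cut $i$-cells. It therefore changes each $Y$ by at most $Cj^2(3\kappa/5)^r/(w\beta)$. By (6), a strongly certified state stays weakly certified under all drives up to

$$W=j^{-4}(5/3)^{i+r}\,3^{\sigma i}\kappa^{-r}.\tag{7}$$

Weakly certified states with $n_{ab}\ge1$ have uniform probability at most $100^{-j}$. The states within drive $W$ of them have $P^X$-probability at most $CW^2(25/9)^j100^{-j}$. This tends to 0 because $W\le3^j$. So with probability tending to 1, no root receives a grain within the range $W$.

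*Step 4: the separate corner.* It remains to exclude a delivery from the separate corner of an $\mathsf S$ cell to its non-root corner. Let $p_l$ be the probability that this occurs within the range at level $l$.

Consider the first grain delivered to a junction outside the tree of the separate corner. Unless a root of a child receives a grain, it comes from the same event in an $\mathsf S$ child. That child has its separate corner in the tree and its other two corners outside it. By (2), the mean number of such children is $8/10$.

Thus $p_{l+1}\le\frac45p_l+o(1)$, with the range reduced by a constant factor. A bounded number of iterations makes $p_l$ as small as we wish. Letting $\epsilon\to0$ in (7) gives (5). ∎

### D. Arithmetic of the drives

A drive in $5^l\Lambda$ leaves an $l$-cell unchanged. To produce fluctuations we must show that enough small cells avoid this lattice.

Given an integer function $u$, put $\phi(A)=5^{-l}u|_{\text{corners of }A}$ for each $l$-cell $A$. If $u$ is harmonic, the child at $a$ has value $\pi_a\phi$, where

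$$\pi_a(0,V_b,V_c)=(0,\,2V_b+V_c,\,V_b+2V_c).$$

This map preserves $\Lambda$ and is symmetric, with eigenvalues 3 and 1.

Suppose $u$ is the toppling function between two balanced states of an $l$-cell. Then (1), Lemma 3 and the balance of grains at the midpoints give

$$\phi(\text{child at }a)=\pi_a\phi(A)+O(l\,3^{-l/2}).\tag{8}$$

Along a branch of nested cells, let $\Pi_{k,l}$ be the product of the maps from level $k$ down to level $l$. Then $\|\Pi_{k,l}^{-1}\|=3^{l-k}\|\Pi_{k,l}\|\le1$. For a random branch, $(k-l)^{-1}\log_3\|\Pi_{k,l}\|$ converges almost surely to a constant $\chi$ as $k\to\infty$ [21].

**Lemma 7.** $1/2\le\chi<0.6496$.

*Proof.* The determinant gives the lower bound. Let $z$ be the square of the unit complex number giving the direction of a vector, measured from the axis of $\pi_a$. The map multiplies length by $|2+z|$ and sends $z$ to $(2z+1)/(z+2)$.

The variable $y=z^3$ does not depend on the choice of axis. Averaged over the three maps, the logarithmic growth is $\frac16\log(65+16\,\mathrm{Re}\,y)$. The mean of the new $y$ is

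$$\frac{64-120y-195y^2+8y^3}{(8+y)^3}=\frac18-\frac{9y}{32}+\frac{-144y^2+\frac{117}8y^3+\frac9{32}y^4}{(8+y)^3}.$$

The last term has modulus below $0.464$. So the long-time average of $E\,\mathrm{Re}\,y$ is at most $0.589\cdot32/41<0.46$. Start from a uniformly random direction and apply Jensen's inequality. This gives $\chi\le\frac16\log_372.36<0.6496$. ∎

Attach a point $t_i\in\Lambda$ to the lowest cell of a branch, and put $t_k=\Pi_{k,i}^{-1}t_i$. The *rank* of the branch is the largest level $\ell$ with $t_\ell\in\Lambda$.

**Lemma 8.** Two branches of the same rank $\ell$ cannot enter different children of a $k$-cell $A$, with $k>\ell$, if both satisfy $|\phi(A)-t_k|\le\frac123^{\ell-k}$.

*Proof.* Both points $t_k$ lie in $3^{\ell-k}\Lambda$. They are closer than its spacing, so they coincide. This point is not in $\Lambda$. Hence some multiple of it is $v/3$, with $v\in\Lambda$ nonzero modulo 3. Both products $\Pi_{k,\ell}$ annihilate $v$ modulo 3.

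Modulo 3, the kernel of $\pi_a$ is the line of $e_a$. All three maps have the same image, the line of $e_b-e_c$, which is none of the kernels. So the kernel of a product is that of the map applied first. These kernels differ for the two branches, a contradiction. ∎

**Lemma 9.** Let $i$ be large. Drive an $i$-cell whose interior heights all equal 3 by $\theta$. If $\mathrm{dist}(5^{-i}\theta,\Lambda)\ge3^{-0.4i}$, it loses at least $3^{0.55i}$ grains.

*Proof.* Suppose it loses fewer. No height can increase. If an $l$-subcell loses $D$ grains, the error in (8) is at most $CD3^{-l}$, by the resistance bound. On a random branch the mean sum of the errors is at most $Ci3^{-0.45i}$.

Put $t_0=\phi(A_0)\in\Lambda$. For nine tenths of the branches, $|\phi(A_k)-t_k|\le3^{-0.44i}$ at every level. By Lemma 8, those of rank $\ell<i$ make up a fraction at most $3^{-\min(i-\ell,\lfloor0.4i\rfloor)}$ of all branches. These fractions sum to $1/2+o(1)$. So one of these branches has rank $i$, which contradicts the assumption on $\theta$. ∎

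### E. Mass fluctuations

Let $\eta$ be a uniform state of a $j$-cell. Then $\zeta=\eta^\theta$ is also uniform. Define $\phi$ from the toppling function that leads from $\eta$ to $\zeta$. All losses $B$ refer to $\zeta$.

Fix a large constant $h$. Call an $h$-cell $A$ *free* if it is tame and $\mathrm{dist}(3^{14}\phi(A),\Lambda)>3^{-0.36h}$.

**Lemma 10.** For any deterministic family $\mathcal A$ of $h$-cells,

$$\sum_{A\in\mathcal A}E\big[\max_{z\in A}B_z;\ A\text{ free}\big]\le j\sqrt{|\mathcal A|}\;E|M(\eta)-M(\zeta)|+o(1).$$

*Proof.* *A local modification.* Topple a nonempty proper subset of the corners of $A$, and color each site by whether it topples. In any subcell, every one-colored component contains a corner of that subcell.

It follows that one of the nine grandchildren of the subcell has a single color. Otherwise each would join at most one pair of its corners. The 15 junctions would then form at least six components, whereas there are only three corners.

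Start from a grandchild of $A$ that avoids the corners of $A$, and apply this to each of the six subsets in turn. We obtain a subcell $Q$ of depth 14 that has a single color in all six cases. Raise the interior heights of $Q$ in $\eta$ to 3, by adding grains $\nu$. This changes none of the six responses of $A$, and recurrence depends on the state of $A$ only through those responses.

Condition on the junction heights and on the responses of all $h$-cells. Their states are then independent and uniform on classes, and the modification preserves each class. Let $Y_A+1$ be the number of preimages of the state of $A$. The $Y_A$ are bounded, conditionally independent and centered.

The modification increases $f=M(\eta)-M(\zeta)$ by $B(\nu)\ge0$. Hence $EB(\nu)=E[fY_A]$. By Hoeffding's inequality, $E[f\sum Y_A]$ is at most the right side of the lemma. It remains to show that $B(\nu)\ge B_z$ for every $z\in A$ when $A$ is free.

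*Its effect.* By (8), $\mathrm{dist}(\phi(Q),\Lambda)\ge3^{-0.37h}$. Let $v$ be the toppling function of $\zeta+\nu$, and let $\theta'$ be its values at the corners of $Q$. Inside $Q$, replace $v$ by the relaxation without $\nu$. The result $v^\circ\le v$ leaves $\zeta$ stable.

Put $J=\lfloor3^{0.54h}\rfloor$. We claim that some function at most $v$ stabilizes $\zeta+J\delta_a$, for some corner $a$ of $Q$.

Suppose first that $|\theta'|\le5^h3^{-0.38h}$. Lemma 9 applies to the total drive on the raised cell. Without $\nu$, the mass of $Q$ varies by at most $Ch3^{h/2}$. So $Q$ delivers at least $3J$ more grains with $\nu$ than without it. Under $v^\circ$, some corner thus has room for $J$ grains.

Otherwise let $a$ be the corner where $\theta'$ is largest, and use $\min(v^\circ,v(a))$. This also leaves $\zeta$ stable, because a minimum of stabilizing functions is stabilizing. The corner $a$ has no net gain from outside $Q$. By (1), it loses at least $3^{0.62h}/C>J$ grains to $Q$. This proves the claim.

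Least action now gives $B(\nu)\ge B(J\delta_a)$. All three harmonic functions of the corners of $A$ are at least $5^{-14}$ at $a$. Since $A$ is tame, (1) and Lemma 4 give $B(J\delta_a)\ge B_z$. ∎

By (3), for each site $z$ the part of $EB_z=1$ on which some ancestor of level at least $h$ is not tame is at most $\sum_{k\ge h}Ce^{-k^2/C}$. We take $h$ so large that this is small.

**Proposition 11.** Fluct(5/13) holds.

*Proof.* Put $r=\lfloor(1-\epsilon)j/2\chi\rfloor$ and $k=j-r$. For most $k$-cells, $\log_3\|\Pi_{l,k}\|=\chi(l-k)+o(j)$ for all $k\le l\le j$. If the ancestors are tame, (8) then gives

$$\phi(A_k)=5^{-j}\Pi_{j,k}\theta+o(1).$$

Choose a corner $a$ of $A_k$ such that the functional $(\Pi_{j,k}V)_b-(\Pi_{j,k}V)_c$ has norm at least $\|\Pi_{j,k}\|/C$. Let $A$ be the $h$-cell at that corner. The map $\pi_a$ preserves $V_b-V_c$. So this difference changes by only $O(h3^{-h/2})$ between $A_k$ and $A$.

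Choose $\theta$ uniformly subject to $|\theta|\le5^j3^{(\epsilon-1/2)j}$. The value of the functional at $3^{14}5^{-j}\theta$ ranges over a long interval in small steps. It is at distance at least $1/4$ from the integers with probability at least $1/3$.

Hence one drive works for at least $3^r/4$ of the cells. Each of the corresponding $A$ is free whenever it and its ancestors are tame. Lemma 10 gives $E|f|\ge3^{r/2}/Cj$. For small $\epsilon$, Lemma 7 shows that this exceeds $3^{5j/13}$. ∎

For $\sigma=5/13$ the right side of (5) is $0.2329\ldots$, so Tight(0.232) holds. Since $0.232<q_0$, summing (4) over $i$ gives

$$P(K=n)\le C\,3^{-0.232n}.\tag{9}$$

**Lemma 12.** For an interior site $z$ of an $\ell$-cell $A$, we have $\sum_{z'}E\min(B_z,B_{z'})\le C3^{0.768\ell}$, where $z'$ runs over the interior of $A$.

*Proof.* We move the sink, as in the theory of reduced divisors [22]. Identify the corners of the $j$-cell to a vertex $s$. For an integer $d\ge0$, extend $\zeta$ by the height $\deg s-1-d$ at $s$. By least action, this configuration plus $\delta_z$ is equivalent to a stable one exactly when $B_z\le d$.

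Suppose $d<\min(B_z,B_{z'})$. Pass to the equivalent configuration that is recurrent with sink $z$. Its height at $z$ must be exactly 3. Adding a grain at $z'$ must then send a grain to $z$.

The map from $(\zeta,d)$ to this recurrent configuration is injective. So $E\min(B_z,B_{z'})$ is at most the probability that an avalanche from $z'$ reaches the sink $z$. Apply (9) to the siblings of the successive cells containing $z$, and sum over their levels. ∎

**Proposition 13.** Fluct($\sigma$) holds for every $\sigma<1/2$.

*Proof.* Let $\theta$ topple one corner $a$ about $\frac125^j3^{(\epsilon-1/2)j}$ times, with $\epsilon$ small. Let $\mathcal A$ consist of the $h$-cells whose branch satisfies three conditions:

1. $\|\Pi_{k,l}\|\le3^{0.6496(k-l)+k/10^4}$ for all $h\le l\le k\le j$.
2. $|\log_3\|\Pi_{l,h}\|-\chi l|\le\epsilon j/4$ for all $h\le l\le j$.
3. $|\Pi_{j,h}e_a|\ge\|\Pi_{j,h}\|/C$.

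Condition 1 holds for all but a small fraction of branches when $h$ is large. This follows from Lemma 7, submultiplicativity and Hoeffding's inequality over long blocks. Condition 2 holds for most branches when $j$ is large. Condition 3 holds for at least half of them, for a suitable $a$. So the cells of $\mathcal A$ have at least $3^j/2$ interior sites.

Consider a cell of $\mathcal A$ that is tame, has tame ancestors and is not free. We apply Section D to $3^{14}$ times the toppling function, with $t_h$ the nearest lattice point. By (8) and condition 1,

$$|3^{14}\phi(A_k)-t_k|\le Ck\,3^{-0.3503k}\le\tfrac1{10}3^{-0.35k}.\tag{10}$$

The rank $\ell$ of this branch is at most $0.65j$. Otherwise $t_j\in3^{\ell-j}\Lambda$ would be shorter than the lattice spacing, so $t_h=0$. But by conditions 2 and 3, the term $\Pi_{j,h}\phi(A_j)$ is large and exceeds all the errors of (8). Hence $\phi(A_h)$ is far from 0.

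Fix $\ell$, and put $k=\lfloor\ell/0.65\rfloor\le j$. By (10) and Lemma 8, the non-free cells of rank $\ell$ within any $k$-cell all lie in a single $\ell$-cell.

Write $B_z=\sum_{d\ge0}\mathbf 1\{B_z>d\}$. Apply Cauchy–Schwarz over $\zeta$, $d$ and the $k$-cells. The mean sum of $B_z$ over the interiors of the non-free cells of rank $\ell$ is at most

$$\Big(\sum_{k\text{-cells }A}E\max_{z\in A}B_z\Big)^{1/2}\Big(\sum_{\ell\text{-cells }A}\ \sum_{z,z'\in A^\circ}E\min(B_z,B_{z'})\Big)^{1/2},$$

where $A^\circ$ is the interior. By (3) and Lemma 12, this is at most

$$C3^j\big(k\,3^{-k/2+0.768\ell}\big)^{1/2}.$$

Since $0.768<1/1.3$, the sum over $\ell\ge h$ is a small multiple of $3^j$ when $h$ is large. The constants here do not depend on $h$.

Every site has $EB_z=1$. So the free cells of $\mathcal A$ carry a mean total of at least $3^j/4$. As $h$ is fixed, Lemma 10 gives $E|f|\ge3^{j/2}/Cj$. ∎

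### F. Proof of the theorem

By Propositions 13 and 6, the bound (4) holds for all $0<\gamma<1/2$ and $\lambda/3<\rho<1$. A uniform site and a random vertex of a uniform triangle have comparable laws. Also $m\le CN3^K$. Hence

$$E\,m^q\le C\sum_{i,k}\big((5/3)^i3^{\gamma i}3^k\big)^q\,3^{-\gamma i}\rho^{(k-i)_+}.\tag{11}$$

The sum converges if $3^q\rho<1$ and $q(\log_35+\gamma)<\gamma$. Now

$$q_0\log_3(5\sqrt3)=0.4847\ldots<\tfrac12 .$$

So both conditions can be met for every $q<q_0$. Markov's inequality gives the upper bound in (i).

For the lower bound, delete the parent edge of $x$ in a spanning tree. The resulting forest corresponds to a last wave, consisting of the descendants of $x$. Each forest arises from at most four trees.

With probability at least $1/C$, a given $(k+2)$-cell has a $\mathsf T$ child in which the child at the root and one other child are both $\mathsf T$. The path across the first of these has mean length at least $\lambda^k/C$. Each of its sites has the whole second cell among its descendants. The mean fraction of sites with at least $3^k$ descendants is therefore at least $(\lambda/3)^k/C$. This proves (i).

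For (ii), suppose the whole gasket is tame. Then at most $Cn3^{n/2}$ grains are lost, which bounds the topplings at the apexes. By (1) and Lemma 3, the toppling function at the midpoints of an $l$-cell differs from the harmonic extension by at most $Cn(5/3)^l3^{l/2}$. Summing over levels gives $N\le Cn(5/3)^n3^{n/2}$. The remaining event has probability at most $Ce^{-n^2/C}$, and $m\le C^n$ always, so it is negligible.

We may thus restrict (11) to $k\le n$ and $i\le(1+\epsilon)n$. Let $\gamma\to1/2$ and $\rho\to\lambda/3$. The largest term occurs at $(i,k)=(0,0)$, $(0,n)$ or $(n,n)$. These give the three terms of (ii) as an upper bound.

Part (i) gives matching lower bounds for the first two. For the third, $E\,m$ is of order $5^n$, by Dhar's formula [2] and the mean exit time of the walk on the gasket. So the upper bound is attained at $q=1$, an interior point of its last linear piece. Convexity of $\log E\,m^q$ then forces equality on that whole piece. ∎

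## IV. Conclusion

We have proved that the toppling exponent of the sandpile on the Sierpinski gasket is $\mu=2-\log_3\lambda=1.2467\ldots$. It coincides with the size exponent. The values extrapolated in [7], and the size exponent conjectured in [8], are therefore not the asymptotic ones.

Two kinds of avalanches compete. Those with few waves determine the exponent $\mu$. Those with about $(5/\sqrt3)^n$ waves determine the moments of order $q>0.2625$. On their own they would give the exponent $1+\log3/\log75=1.2545\ldots$, only slightly larger. This small margin is why the proof needs an almost sharp estimate of the mass fluctuations.

We have not determined the lifetime exponent or the log-periodic amplitude observed in [7]. The amplitude would require removing the $\epsilon$ in (i). The lifetime requires control of how successive waves overlap in time under parallel updating.
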